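# A short proof of Gromov's volume growth conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^n$ be complete with $\operatorname{Ric}\ge0$. We give a short proof that $\operatorname{Scal}\ge\sigma>0$ implies $\operatorname{vol}B(o,R)\le C_n\sigma^{-1}R^{n-2}$, and that a uniform deficit $\epsilon$ in the volumes of unit balls implies $\operatorname{vol}B(o,R)\le C_n\epsilon^{-1}R^{n-1}$. The proof uses the squared distances to a few random points, modified on a set of small measure. It needs neither the heat kernel nor Cheeger–Colding theory.

## 1. Introduction

Throughout, $(M^n,g)$ is a complete connected Riemannian manifold with $n\ge2$ and $\operatorname{Ric}\ge0$. We write $|A|$ for the volume of a set $A$, and $\omega_n$ for the volume of the Euclidean unit ball. The letters $C,c$ denote positive constants that depend only on $n$ and may change from line to line.

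**Theorem 1.** *Let $o\in M$ and $R>0$.*

*(a) If $\operatorname{Scal}\ge\sigma>0$, then $|B(o,R)|\le C\sigma^{-1}R^{n-2}$.*

*(b) If $\epsilon>0$ and $|B(p,1)|\le\omega_n-\epsilon$ for all $p\in M$, then $|B(o,R)|\le C\epsilon^{-1}R^{n-1}$.*

### Previous work

Gromov [Gr] conjectured both growth rates in 1986. Part (a) was known for nonnegative sectional curvature by Petrunin [P], and for $n=3$ by Munteanu–Wang [MW]. In August 2026 it was proved independently by Ge, Antonelli and Kong–Zhu, and Koirala then gave a further proof.

- Ge [Ge] and Koirala [K] derive evolution equations for the Fisher metric and Nash entropy of the heat kernel. They integrate these over all scales and return to volume through the Li–Yau estimates. See Qin [Q] for extensions.
- Antonelli [A] inducts on the number of almost splitting directions. He uses Cheeger–Colding theory and tools from the Kapovitch–Wilking rescaling theorem.
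- Kong–Zhu [KZ] use the Wasserstein pullback metric of the heat kernel, an almost rigidity theorem for this metric, harmonic splitting maps, and averaging over the geodesic flow.

Antonelli and Koirala also treat intermediate curvatures and negative Ricci lower bounds.

Part (b) is due to Kong–Zhu [KZ], with an unspecified constant $C(n,\epsilon)$. Their proof additionally uses Cheeger–Colding theory and Colding's volume convergence theorem.

### What is new

The main contribution is the proof. For (a), the only inputs are volume and Laplacian comparison, the Bochner identity, and basic Sobolev space theory. For (b), we add the Poincaré inequality and the Euclidean isoperimetric inequality. There is no heat flow, no limit space, and no iteration over scales or ranks.

The proof also gives the explicit factor $\epsilon^{-1}$ in (b), and the following strengthening of (a). To my knowledge both are new.

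**Theorem 2.** *For every ball $B=B(o,R)$ and every $\eta\in(0,1)$ there is a measurable set $E\subset B$ with*
$$|E|\ge(1-\eta)|B|,\qquad \int_E\operatorname{Scal}\le C\eta^{-3}R^{n-2}.$$

One cannot take $E=B$. Yau's conjectured bound for $R^{2-n}\int_B\operatorname{Scal}$ is false [HZ, X].

### The idea and its sources

The gradient of $\frac12d(y,\cdot)^2$ at $x$ is $-\exp_x^{-1}y$. If $B$ has large volume, Bishop's inequality prevents these vectors, for $y\in B$, from concentrating near a subspace of low dimension. So the squared distances to random points have quantitatively independent gradients. After modification on a small set, their Hessians are bounded in mean square. Positive scalar curvature limits the independence of $n-1$ such gradients, and a volume deficit limits the independence of $n$.

Several ingredients have precedents, although we prove everything we need from them.

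- The modification in Lemma 3 is an obstacle problem. Gigli–Mosconi [GM] combined obstacle problems with Laplacian comparison to produce functions with bounded Laplacian. Obstacle problems replace the Calderón–Zygmund decomposition in [OSS, CJLL].
- The counting in Proposition 4 is related to the angular estimate in [KZ, §5].
- Lemma 5 is a homogeneous form of the Hodge obstruction in [A, Proposition 3.1] and [KZ, Lemma 4.2]. Versions of it appear in [Ge, K], and it has precursors in [WXZZ, CM].
- Lemma 6 is a quantitative substitute for Colding's volume convergence theorem [Co].

## 2. Notation and classical facts

Put $f_y=\frac12d(y,\cdot)^2$. For $y$ outside the cut locus of $x$, which is a null set, let $\log_xy\in T_xM$ be the shortest preimage of $y$ under $\exp_x$. Then $\nabla f_y(x)=-\log_xy$.

**(F1) Volume comparison.** For every Borel set $A\subset T_xM$, the volume of $\{y:\log_xy\in A\}$ is at most the Lebesgue measure of $A$. Also, $|B(x,kr)|\le k^n|B(x,r)|$ for $k\ge1$.

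**(F2) Laplacian comparison.** We have $\Delta f_y\le n$ weakly. That is, for every compactly supported $\varphi\in W^{1,2}(M)$ with $\varphi\ge0$,
$$-\int\langle\nabla f_y,\nabla\varphi\rangle\le n\int\varphi .$$

**(F3) Bochner identity.** Every smooth vector field $Y$ satisfies
$$\operatorname{Ric}(Y,Y)=\operatorname{div}\big(\nabla_YY-(\operatorname{div}Y)Y\big)+(\operatorname{div}Y)^2-\operatorname{tr}(\nabla Y\circ\nabla Y).$$

The next two facts are used only for Theorem 1(b).

**(F4) Poincaré inequality** ([B]; see also [S, §5.6]). If $D$ is a unit ball and $v$ is a smooth function on $M$ with mean zero on $D$, then $\int_D|v|\le C\int_D|\nabla v|$.

**(F5) Euclidean isoperimetric inequality** [FF]. If $\rho\ge0$ is Lipschitz and compactly supported in $\mathbb R^n$, then $n\omega_n^{1/n}\|\rho\|_{n/(n-1)}\le\|\nabla\rho\|_1$. Hence, by Hölder's inequality,
$$n\omega_n^{1/n}\int\rho\le|\{\rho>0\}|^{1/n}\int|\nabla\rho|.$$

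Fix $o$ and $R$. Write $B=B(o,R)$, $kB=B(o,kR)$ and $V=|B|$, so that $|4B|\le4^nV$. For $k=1,2,3$ choose $\zeta_k\in C_c^\infty((k+1)B)$ with $0\le\zeta_k\le1$, $\zeta_k=1$ on $kB$, and $|\nabla\zeta_k|\le2/R$. For a scalar or vector valued function $u$, set
$$\mathcal E(u)=\int_{2B}\big(|\nabla^2u|^2+R^{-2}|\nabla u|^2\big).$$

We measure the linear independence of vectors $v_1,\dots,v_m$ by their least singular value,
$$s(v_1,\dots,v_m)=\min_{a\in\mathbb R^m,\ |a|=1}\Big|\sum_i a_iv_i\Big| .$$
This function is $1$-Lipschitz for the norm $(\sum|v_i|^2)^{1/2}$. For $u=(u_1,\dots,u_m)$ we write $s(\nabla u)=s(\nabla u_1,\dots,\nabla u_m)$.

## 3. Large volume gives independent gradients

**Lemma 3.** *Let $y\in B$ and $\eta\in(0,1)$. There is $u\in W^{2,2}_{\rm loc}(3B)$ with*
$$|\{\nabla u\ne\nabla f_y\}|\le\eta V,\qquad \mathcal E(u)\le C\eta^{-2}V.$$

*Proof.* Write $f=f_y$, so $|\nabla f|\le5R$ on $4B$. If $\varphi\in W^{1,2}_0(3B)$ and $|\varphi|\le1$, then (F2) applied to $\zeta_3-\varphi\ge0$ gives
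$$\int\langle\nabla f,\nabla\varphi\rangle\le\int\langle\nabla f,\nabla\zeta_3\rangle+2n|4B|\le AV,\qquad A=(2n+10)4^n. \tag{1}$$

Put $\Lambda=A/\eta$, and let $w$ minimize
$$\mathcal J(w)=\int_{3B}\Big(\tfrac12|\nabla(f-w)|^2+\Lambda|w|\Big)$$
over $W_0^{1,2}(3B)$. A minimizer exists because $\mathcal J$ is convex, continuous and coercive. For coercivity, note that $\|\nabla w\|_2+\|w\|_1$ is an equivalent norm on $W_0^{1,2}(3B)$, by Rellich's theorem. Set $u=f-w$.

*The modified set is small.* For $\delta>0$ let $T=\max\{-\delta,\min\{w,\delta\}\}$. Then $|w-T|=|w|-|T|$ and $\langle\nabla w,\nabla T\rangle=|\nabla T|^2$. Therefore
$$0\le\mathcal J(w-T)-\mathcal J(w)=\int\Big(\langle\nabla f,\nabla T\rangle-\tfrac12|\nabla T|^2-\Lambda|T|\Big).$$
By (1) with $\varphi=T/\delta$, we get $\int|T|/\delta\le AV/\Lambda=\eta V$. Letting $\delta\downarrow0$ gives $|\{w\ne0\}|\le\eta V$. Since $\nabla w=0$ almost everywhere on $\{w=0\}$, the first assertion follows.

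*The energy is bounded.* From $\mathcal J(w)\le\mathcal J(0)$ we get $\int_{3B}|\nabla u|^2\le CR^2V$. From $\mathcal J(w)\le\mathcal J(w+t\varphi)$, with $t\to0$ from both sides, we get
$$\Big|\int\langle\nabla u,\nabla\varphi\rangle\Big|\le\Lambda\int|\varphi|\qquad\text{for all }\varphi\in C_c^\infty(3B).$$
Thus $|\Delta u|\le\Lambda$, and $u\in W^{2,2}_{\rm loc}(3B)$ by interior elliptic regularity.

Since $\operatorname{Ric}\ge0$, integrating (F3) gives $\int\operatorname{tr}(\nabla Y\circ\nabla Y)\le\int(\operatorname{div}Y)^2$ for smooth compactly supported $Y$. By density this also holds for the $W^{1,2}$ field $Y=\zeta_2\nabla u$. For this field,
$$\operatorname{tr}(\nabla Y\circ\nabla Y)\ge\tfrac12\zeta_2^2|\nabla^2u|^2-2|\nabla\zeta_2|^2|\nabla u|^2,$$
$$(\operatorname{div}Y)^2\le2\zeta_2^2\Lambda^2+2|\nabla\zeta_2|^2|\nabla u|^2.$$
Hence
$$\int_{2B}|\nabla^2u|^2\le4\Lambda^2|3B|+32R^{-2}\int_{3B}|\nabla u|^2\le C\eta^{-2}V.\qquad\square$$

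**Proposition 4.** *Let $1\le m\le n$ and $\eta\in(0,1)$. Define $\tau>0$ by*
$$\tau^{\,n-m+1}=c\,\eta\,V/R^{m-1},$$
*where $c=c(n)$ is sufficiently small. There are a smooth map $u:M\to\mathbb R^m$ and a measurable set $E\subset B$ such that*
$$|E|\ge(1-\eta)V,\qquad s(\nabla u)\ge\tau\ \text{ on }E,\qquad\mathcal E(u)\le C\eta^{-2}V.$$

*Proof.* Choose $y_1,\dots,y_m$ independently and uniformly in $B$. Fix $x\in B$ and put $v_i=\log_xy_i$, so $|v_i|<2R$.

Suppose $s(v_1,\dots,v_m)\le2\tau$. A unit vector in $\mathbb R^m$ has a coordinate of size at least $m^{-1/2}$, so some $v_i$ lies within $2\sqrt m\,\tau$ of the span of the others. When the others are fixed, this confines $v_i$ to a box in $T_xM$ with $m-1$ sides of length $4R$ and $n-m+1$ sides of length $4\sqrt m\,\tau$. By (F1) and the choice of $c$,
$$\mathbb P\big(s(v_1,\dots,v_m)\le2\tau\big)\le\frac{m\,(4R)^{m-1}(4\sqrt m\,\tau)^{n-m+1}}{V}\le\frac\eta3 .$$
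Now integrate over $x\in B$. By Fubini's theorem, there is a choice of $y_1,\dots,y_m$ for which $s(\nabla f_{y_1},\dots,\nabla f_{y_m})>2\tau$ on $B$ outside a set of volume at most $\eta V/3$.

Apply Lemma 3 to each $y_i$, with $\eta/(3m)$ in place of $\eta$. This gives $u=(u_1,\dots,u_m)$ with $\mathcal E(u)\le C\eta^{-2}V$, and with $s(\nabla u)>2\tau$ on $B$ outside a set of volume at most $2\eta V/3$.

Finally, replace $u$ by a smooth map close to $\zeta_2u$ in $W^{2,2}$. If it is close enough, $\mathcal E$ increases by at most $V$, and the subset of $B$ on which $\nabla u$ changes by more than $\tau$ has volume at most $\eta V/3$. Since $s$ is $1$-Lipschitz, the proposition follows. $\square$

## 4. Scalar curvature

The next lemma uses no curvature hypothesis. It rests on the fact that $n-1$ independent vectors determine a full orthonormal frame, up to one sign.

**Lemma 5.** *If $X=(X_1,\dots,X_{n-1})$ are smooth compactly supported vector fields, then*
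$$\int\operatorname{Scal}\cdot s(X)^2\le C\int|\nabla X|^2 .$$

*Proof.* The function $s=s(X)$ is Lipschitz, with $|\nabla s|\le|\nabla X|$ almost everywhere. On $U=\{s>0\}$, the Gram–Schmidt process gives smooth orthonormal fields $e_1,\dots,e_{n-1}$. Complete them locally to an orthonormal frame by a field $e_n$, which is unique up to sign.

Let $i<j\le n$, and write $e_i=\sum_{k\le i}a_kX_k$. Then $|a|\le1/s$ by the definition of $s$. Since $e_j$ is orthogonal to $X_1,\dots,X_i$,
$$|\langle\nabla e_i,e_j\rangle|=\Big|\sum_{k\le i}a_k\langle\nabla X_k,e_j\rangle\Big|\le\frac{|\nabla X|}{s}.$$
The forms $\langle\nabla e_i,e_j\rangle$ are antisymmetric in $i,j$. It follows that $|\nabla e_i|\le C|\nabla X|/s$ for every $i\le n$.

Summing (F3) over $Y=e_1,\dots,e_n$ gives
$$\operatorname{Scal}\le\operatorname{div}Z+C\frac{|\nabla X|^2}{s^2},\qquad |Z|\le C\frac{|\nabla X|}{s}, \tag{2}$$
where $Z=\sum_i\big(\nabla_{e_i}e_i-(\operatorname{div}e_i)e_i\big)$. The field $Z$ does not depend on the sign of $e_n$, so it is defined on all of $U$.

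For $\delta>0$, the function $(s-\delta)_+^2$ is Lipschitz with compact support in $U$. Multiply (2) by it and integrate by parts:
$$\int\operatorname{Scal}\,(s-\delta)_+^2\le\int_U\big(2s|\nabla s||Z|+C|\nabla X|^2\big)\le C\int|\nabla X|^2 .$$
Let $\delta\downarrow0$. $\square$

**Proof of Theorem 2 and Theorem 1(a).** Apply Proposition 4 with $m=n-1$, so that $\tau^2=c\eta V/R^{n-2}$. Apply Lemma 5 to $X_i=\zeta_1\nabla u_i$. Since $\operatorname{Scal}\ge0$,
$$\frac{c\,\eta V}{R^{n-2}}\int_E\operatorname{Scal}\ \le\ \int\operatorname{Scal}\cdot s(X)^2\ \le\ C\,\mathcal E(u)\ \le\ C\eta^{-2}V .$$
This proves Theorem 2. If $\operatorname{Scal}\ge\sigma$, taking $\eta=\frac12$ gives $\sigma V/2\le CR^{n-2}$, which is Theorem 1(a). $\square$

## 5. Volume deficit

We first show that a unit ball with almost orthonormal coordinates has almost Euclidean volume.

**Lemma 6.** *Let $D=B(p,1)$ and let $F:M\to\mathbb R^n$ be smooth. Let $H=(\langle\nabla F_i,\nabla F_j\rangle)_{ij}$ be its Gram matrix, and let $h=|H-I|$, in the Hilbert–Schmidt norm. Then*
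$$|D|\ge\omega_n-C\theta,\qquad\text{where }\ \theta=\frac1{|D|}\int_D\big(h+|\nabla h|\big).$$

*Proof.* The eigenvalues of $H$ lie in $[1-h,1+h]$, so $F$ is a local diffeomorphism on $\{h<1\}$. On $\{h\le\frac12\}$ its Jacobian $J=\sqrt{\det H}$ satisfies
$$|J-1|\le C_0h,\qquad J\,\|dF^{-1}\|_{\rm op}\le 1+C_0h,$$
for some $C_0=C_0(n)$. Define $q=1+C_0h$ on all of $M$.

Let $r=d(p,\cdot)$ and $0<t<1$. Put
$$\chi=\min\{1,(1-r)_+/t\},\qquad\phi=\chi\,(1-2h)_+,\qquad\rho(z)=\sum_{F(x)=z}\phi(x).$$
The function $\phi$ is Lipschitz with compact support in $\{h<1\}$. Cover this support by finitely many open sets on which $F$ is a diffeomorphism. A partition of unity then shows that $\rho$ is Lipschitz and compactly supported in $\mathbb R^n$, and that almost everywhere
$$d\rho_z=\sum_{F(x)=z,\ \phi(x)>0}d\phi_x\circ dF_x^{-1}.$$

We have $(1-2h)_+J\ge1-Ch$ everywhere, and $q\le C$ on $\{\phi>0\}\subset D$. The change of variables formula therefore gives
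$$\begin{aligned}
\int\rho&=\int\phi J\ \ge\ \int\chi-C\theta|D|,\\
|\{\rho>0\}|&\le\int_{\{\phi>0\}}J\ \le\ (1+C\theta)|D|,\\
\int|\nabla\rho|&\le\int_{\{\phi>0\}} q\,|\nabla\phi|\ \le\ \int q\,|\nabla\chi|+C\theta|D| .
\end{aligned}$$
To bound the last integral, note that $(1-t)|\nabla\chi|\le-\langle\nabla f_p,\nabla\chi\rangle$ almost everywhere, and that $|\nabla f_p|\le1$ on $D$. So (F2) with $\varphi=q\chi$ gives
$$(1-t)\int q\,|\nabla\chi|\le\int_D\big(nq+|\nabla q|\big)\le n(1+C\theta)|D| .$$

Insert these estimates in (F5) and let $t\downarrow0$. Since $\int\chi\to|D|$, we obtain
$$\omega_n^{1/n}(1-C\theta)\le(1+C\theta)^{1+1/n}\,|D|^{1/n}.$$
If $C\theta<1$, this gives $|D|\ge\omega_n(1-C\theta)^{2n+1}\ge\omega_n\big(1-(2n+1)C\theta\big)$. If $C\theta\ge1$, the last expression is negative, so it is again a lower bound for $|D|$. $\square$

**Proof of Theorem 1(b).** The hypothesis forces $\epsilon<\omega_n$. So for $R\le1$ the claim follows from $V\le\omega_nR^n$.

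Let $R>1$. Apply Proposition 4 with $m=n$ and $\eta=\frac12$, so that $\tau=cV/R^{n-1}$. Let $D_j$ be the unit balls centered at a maximal $1$-separated subset of $B$. They cover $B$ and lie in $2B$. By (F1), each point belongs to at most $C$ of them. Hence
$$\sum_j\int_{D_j}\big(1+|\nabla^2u|^2\big)\le CV\le C\sum_j|E\cap D_j| .$$
So one of these balls, call it $D$, satisfies $\int_D(1+|\nabla^2u|^2)\le C|E\cap D|$. Writing $\operatorname{avg}$ for the mean over $D$, we get
$$|E\cap D|\ge c|D|,\qquad \operatorname{avg}|\nabla^2u|^2\le C .$$

Let $G$ be the mean over $D$ of the Gram matrix of $u$. That Gram matrix is nonnegative everywhere and at least $\tau^2I$ on $E$, so $G\ge c\tau^2I$. Put $F=G^{-1/2}u$. In the notation of Lemma 6,
$$\operatorname{avg}H=I,\qquad\operatorname{avg}|\nabla F|^2=n,\qquad\operatorname{avg}|\nabla^2F|^2\le C\tau^{-2}.$$
Also $|\nabla h|\le|\nabla H|\le2|\nabla F||\nabla^2F|$. Apply (F4) to the entries of $H-I$, and then the Cauchy–Schwarz inequality:
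$$\theta\le C\operatorname{avg}|\nabla H|\le C/\tau .$$
Lemma 6 now gives
$$\epsilon\le\omega_n-|D|\le C/\tau\le CR^{n-1}/V,$$
which is the required bound. $\square$
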